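\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\begin{document}
\title{Separability criteria via few mutually unbiased measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Trace-norm separability criteria via mutually unbiased measurements (MUMs) on $\mathbb{C}^d\otimes\mathbb{C}^d$ are usually applied with all $d+1$ measurements, and even then they miss states that are far from separable. We prove that every state at trace-norm distance $\varepsilon$ from the separable states is detected, with violation $\varepsilon/2$, by $O(\varepsilon^{-2}\log^2 d)$ suitably chosen MUMs per party. For fixed $\varepsilon$, the total number of local outcomes is optimal up to the factor $\log^2d$. We also sharpen the criterion of Shen, Li, Li-Jost and Fei, so that $m$ MUMs reproduce the complete set up to an error $O(m^{-1/2})$ in every dimension. Similar results hold for general symmetric informationally complete measurements. Three examples compare the new criteria with the known ones.
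\end{abstract}

\section{Introduction}

To confirm that a source produces entanglement, two parties measure their subsystems and check an inequality satisfied by all separable states \cite{GT}. A $d$-level system has $d^2-1$ independent observables, so in high dimension it matters how many of them are really needed.

Spengler et al.\ \cite{Spengler} built such inequalities from mutually unbiased bases. They were extended in \cite{CMF} to mutually unbiased measurements (MUMs) \cite{KG}, which exist in every dimension. Shen, Li, Li-Jost and Fei \cite{SLLF} obtained stronger criteria from the trace norm of a centred correlation matrix, both for MUMs and for general symmetric informationally complete positive-operator-valued measures (GSIC-POVMs) \cite{GK}. Later work passed to $(N,M)$-POVMs \cite{Siu} and enlarged the correlation matrix by free parameters \cite{Lu1,Lu2}. The most recent criterion of this family is due to Xie, Chu and Fei \cite{XCF}. All these criteria rest on one bound for the index of coincidence \cite{Rastegin,Siu}. As explained in Section 3, none of them detects more than the enhanced realignment criterion \cite{Zhang}.

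An entanglement witness, on the other hand, exists for every entangled state, but its expansion in local observables has $d^2$ terms in general. Economical tests are known for special witnesses, mostly those built on a pure state \cite{Guhne,MHT,Goel}, and given measurement data can be analysed numerically \cite{DTD}. We know of no earlier bound of order below $d^2$ on the number of local observables that covers all states at a fixed distance from the separable ones.

The purpose of this paper is to give such a bound and to realize it with MUMs. We first show that, for a generic set of $m$ MUMs, the constant in the criterion of \cite{SLLF} can be lowered by a factor of order $d/m$, and by no more. We then show that every witness can be compressed to $O(d\log^2d)$ local observables at fixed accuracy. Hence $O(\log^2 d)$ MUMs detect any given state far from separable, including bound entangled states missed by all the criteria above.

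The tool is random projection in the manner of Johnson and Lindenstrauss \cite{JL} and Gordon \cite{Gordon}. Lee and Shraibman \cite{LS} used it to bound the approximate rank of a matrix by a factorization norm. For a general witness that norm is too large, and the new step is to compress each scale of the operator Schmidt coefficients separately.

Section 2 recalls the measurements. Section 3 contains the criteria via MUMs, a lower bound and the examples. Section 4 treats GSIC-POVMs, and Section 5 concludes. The longer proofs are in the Appendix.

\section{Two classes of measurements}

Let $d\ge2$. We write $\|\cdot\|_{\tr}$, $\|\cdot\|_2$ and $\|\cdot\|_\infty$ for the trace, Hilbert--Schmidt and spectral norms, and $|\cdot|$ for the Euclidean norm. Let $\cH$ be the real space of Hermitian $d\times d$ matrices with inner product $\Tr(AB)$. Its traceless subspace $\cH_0$ has dimension $N=d^2-1$, and $\Pi_V$ denotes the orthogonal projection onto a subspace $V$. A pure state $|\psi\rangle\langle\psi|$ is abbreviated to $\psi$, and $\hat\sigma=\sigma-I/d$ for any state $\sigma$.

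POVMs $\{P^{(b)}_a\}_{a=1}^d$, $b=1,\dots,m$, form $m$ MUMs with efficiency $\kappa\in(1/d,1]$ if $\Tr P^{(b)}_a=1$ and
\[
\Tr\big(P^{(b)}_aP^{(b')}_{a'}\big)=
\begin{cases}\kappa,& b=b',\ a=a',\\ (1-\kappa)/(d-1),& b=b',\ a\ne a',\\ 1/d,& b\neq b'.\end{cases}
\]
We list their elements as $X=\{X_i\}_{i=1}^{md}$. The \emph{space of $X$} is the span $V\subseteq\cH_0$ of the operators $X_i-I/d$. The next lemma restates the construction of \cite{KG}.

\medskip\noindent\textbf{Lemma 2.1.} \emph{(a) The space $V$ of $m$ MUMs has dimension $m(d-1)$, and with $\gamma=(\kappa d-1)/(d-1)$,}
\[
\sum_i\Tr(X_iH)^2=\gamma\|\Pi_VH\|_2^2\qquad(H\in\cH_0).
\]
\emph{(b) Every subspace of $\cH_0$ of dimension $m(d-1)$ is the space of some $m$ MUMs.}

\medskip\noindent\emph{Proof.} (a) The Gram matrix of the $X_i-I/d$ is block diagonal, and each block is $\gamma$ times a projection of rank $d-1$.

(b) Split $V$ into $m$ orthogonal subspaces of dimension $d-1$. In each, take a regular simplex centred at $0$ whose $d$ vertices have squared norm $1/(d(d-1))$, and add $I/d$ to every vertex. The resulting operators are positive, because
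\begin{equation}\label{pos}
\|H\|_\infty\le\sqrt{1-1/d}\,\|H\|_2\qquad(H\in\cH_0).
\end{equation}
They satisfy the definition with $\kappa=1/(d-1)$. \hfill$\square$

\medskip
A POVM $\{M_i\}_{i=1}^{d^2}$ is a GSIC-POVM with parameter $\alpha\in(d^{-3},d^{-2}]$ if $\Tr M_i^2=\alpha$ and $\Tr(M_iM_j)=(1-d\alpha)/(d(d^2-1))$ for $i\ne j$. Equivalently, the operators $M_i-I/d^2$ are the vertices of a regular simplex in $\cH_0$ centred at $0$.

\section{Entanglement detection via few MUMs}

Let $\rho$ be a state on $\mathbb{C}^d\otimes\mathbb{C}^d$ with reduced states $\rho^A,\rho^B$. Define a linear map $T$ on $\cH_0$ by
\[
\Tr\big(A\,T(B)\big)=\Tr\big[(A\otimes B)(\rho-\rho^A\otimes\rho^B)\big].
\]
The enhanced realignment criterion \cite{Zhang} says that a separable state satisfies
\begin{equation}\label{ER}
\|T\|_{\tr}\le\sqrt{1-\Tr(\rho^A)^2}\,\sqrt{1-\Tr(\rho^B)^2}.
\end{equation}
Let $X$ and $Y$ each consist of $m$ MUMs, with spaces $V$ and $V'$. Put
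\[
\cM_{ij}=\Tr\big[(X_i\otimes Y_j)(\rho-\rho^A\otimes\rho^B)\big],\qquad x_i=\Tr(X_i\rho^A),\qquad y_j=\Tr(Y_j\rho^B).
\]
By Lemma 2.1, the exact maximum of the index of coincidence is
\[
c(X):=\max_\psi\sum_i\Tr(X_i\psi)^2=\frac md+\gamma\,h(V),\qquad h(V):=\max_\psi\|\Pi_V\hat\psi\|_2^2 .
\]

\medskip\noindent\textbf{Theorem 3.1.} \emph{Let $1\le m\le d+1$ and $\delta_m=\frac4{\sqrt m}+\frac1m\big(\frac{4d}{d-1}+\frac1d\big)$.}

\emph{(i) If $\rho$ is separable, then}
\begin{equation}\label{crit}
\|\cM\|_{\tr}\le\sqrt{c(X)-|x|^2}\,\sqrt{c(Y)-|y|^2}.
\end{equation}

\emph{(ii) Every set of $m$ MUMs has $h(V)\ge\frac m{d+1}\big(1-\frac1d\big)$. If $V$ is uniformly random, then}
\[
\E\,h(V)\le\frac m{d+1}\Big(1-\frac1d+\delta_m\Big).
\]

\emph{(iii) Every state with}
\begin{equation}\label{margin}
\|T\|_{\tr}>\sqrt{1+\delta_m-\Tr(\rho^A)^2}\,\sqrt{1+\delta_m-\Tr(\rho^B)^2}
\end{equation}
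\emph{violates \eqref{crit} for some choice of $m$ MUMs on each subsystem.}

\medskip
The proof is in Appendix B. Part (i) is the argument of \cite{SLLF} with the exact constant, as in the framework of entanglement testers \cite{JLN}. The new content is in (ii) and (iii).

Theorem 3.1 of \cite{SLLF} is \eqref{crit} with $h(V)$ and $h(V')$ replaced by the upper bound $1-1/d$. So \eqref{crit} is never weaker, and by (ii) the constant $h$ is generically smaller by a factor of order $d/m$. By (iii), a state that violates \eqref{ER} by a fixed margin is detected with a number of MUMs that does not depend on $d$.

One need not compute $h(V)$ to use the criterion. The function $\sqrt{h(V)}$ is $1$-Lipschitz in the rotation that defines $V$. On $SO(N)$, such a function exceeds its mean by $t$ with probability at most $e^{-(N-2)t^2/24}$ \cite[Theorem 5.17]{Meckes}. Therefore
\[
h(V)\le\frac m{d+1}\Big(\sqrt{1-1/d+\delta_m}+\tau\Big)^2
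\]
except with probability at most $e^{-\tau^2m(d-1)/72}$.

\medskip
We now locate the earlier criteria. By Lemma 2.1, \eqref{crit} is equivalent to
\begin{equation}\label{proj}
\|\Pi_VT\,\Pi_{V'}\|_{\tr}\le\sqrt{h(V)-\|\Pi_V\hat\rho^A\|_2^2}\,\sqrt{h(V')-\|\Pi_{V'}\hat\rho^B\|_2^2}.
\end{equation}
With $1-1/d$ in place of $h$, this follows from \eqref{ER}, and for $m=d+1$ it is \eqref{ER}. Informationally complete $(N,M)$-POVMs, including GSIC-POVMs, have Gram matrices of the same block form, so their centred criterion is again \eqref{ER}; compare \cite{SA}.

For such POVMs, the criterion of \cite{XCF}, which contains those of \cite{Lu1,Lu2}, reads
\[
\left\|\begin{pmatrix}P\\ x\nu^T\end{pmatrix}\begin{pmatrix}Q\\ y\mu^T\end{pmatrix}^{T}+\begin{pmatrix}0&0\\0&\cM\end{pmatrix}\right\|_{\tr}\le f\big(P^TP+c(X)\nu\nu^T,\ Q^TQ+c(Y)\mu\mu^T\big).
\]
Here $P,Q$ are arbitrary real matrices, $\nu^T\mu=1$, and $f(R,S)=\|R^{1/2}S^{1/2}\|_{\tr}$ is the root fidelity. The first matrix on the left has trace norm $f(P^TP+|x|^2\nu\nu^T,Q^TQ+|y|^2\mu\mu^T)$. If \eqref{ER} holds, the second has trace norm at most $f\big((c(X)-|x|^2)\nu\nu^T,(c(Y)-|y|^2)\mu\mu^T\big)$. Since $f$ is jointly concave and homogeneous, it is superadditive, and the criterion is satisfied. (A related equivalence is proved in \cite{SSC}.) Thus the criteria of \cite{SLLF,Lu1,Lu2,XCF} detect no state that satisfies \eqref{ER}.

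\medskip
Our main result has no such restriction. For a real matrix $C$, let
\[
L(\rho)=\sum_{i,j}C_{ij}\Tr\big[(X_i\otimes Y_j)\rho\big],\qquad\beta=\max_{\sigma\text{ separable}}L(\sigma).
\]
Then $L(\rho)\le\beta$ is a separability criterion that uses only the joint probabilities of $X$ and $Y$.

\medskip\noindent\textbf{Theorem 3.2.} \emph{There is an absolute constant $K$ with the following property. Let $\rho$ be any entangled state on $\mathbb{C}^d\otimes\mathbb{C}^d$, and let $\varepsilon=\min\|\rho-\sigma\|_{\tr}$ over separable $\sigma$. Then there are}
\[
m\le K\,\frac{\ln^2(2d)}{\varepsilon^2}
\]
\emph{MUMs on each subsystem and a matrix $C$ such that}
\begin{equation}\label{robust}
|L(\sigma)|\le2\ \text{ \emph{for all separable} }\sigma,\qquad L(\rho)\ge\beta+\varepsilon/2.
\end{equation}

This follows from a compression theorem for bipartite observables. Recall that a Hermitian $W$ has an operator Schmidt decomposition $W=\sum_{i=1}^{d^2}s_iA_i\otimes B_i$, where $s_i\ge0$ and $\{A_i\}$, $\{B_i\}$ are orthonormal bases of $\cH$.

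\medskip\noindent\textbf{Theorem 3.3.} \emph{Let $W$ be Hermitian with $\|W\|_\infty\le1$, let $\rho$ be a state, and let $0<\eta\le1$. There is an operator $W'=\sum_{k=1}^{\ell}A'_k\otimes B'_k$ with $A'_k,B'_k\in\cH$ such that}
\[
\ell\le1300\,\frac{d\ln^2(2d)}{\eta^2},\qquad
\max_{\sigma\text{ \emph{separable}}}\big|\Tr[(W'-W)\sigma]\big|+\big|\Tr[(W'-W)\rho]\big|\le\eta .
\]
\emph{If all $s_i\le1$, one can take $\ell\le\lceil900\,d/\eta^2\rceil$.}

\medskip
Theorem 3.3 is proved in Appendix C by an explicit random construction.

\medskip\noindent\emph{Proof of Theorem 3.2.} By the minimax theorem there is a Hermitian $W$ with $\|W\|_\infty\le1$ and $\Tr[W(\rho-\sigma)]\ge\varepsilon$ for all separable $\sigma$. Apply Theorem 3.3 with $\eta=\varepsilon/2\le1$. Then $|\Tr(W'\sigma)|\le2$ and $\Tr[W'(\rho-\sigma)]\ge\varepsilon/2$ for all separable $\sigma$.

Put $m=\min\{d+1,\lceil\ell/(d-1)\rceil\}$. The traceless parts of the $A'_k$ lie in a subspace of $\cH_0$ of dimension $m(d-1)$. By Lemma 2.1(b) this is the space of $m$ MUMs $X$, so every $A'_k$ is a real combination of the $X_i$. Choosing $Y$ in the same way gives $W'=\sum_{i,j}C_{ij}X_i\otimes Y_j$. \hfill$\square$

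\medskip
The same proof certifies the Schmidt number. A state of Schmidt number at most $r$ equals $(1+t)\sigma_1-t\sigma_2$ with $\sigma_1,\sigma_2$ separable and $0\le t\le r-1$ \cite{VT}. On such states the error of $W'$ grows by a factor of at most $2r-1$. Taking $\eta=\varepsilon/(4r-2)$ shows that $O(r^2\varepsilon^{-2}\log^2d)$ MUMs separate from them any state at distance $\varepsilon$. Theorem 3.3 also holds for unequal dimensions with $d=\max\{d_1,d_2\}$: pad $W$ with zeros and restrict $W'$.

For a lower bound we use the Werner states \cite{Werner}
\[
\omega_\varepsilon=\frac{(d+\varepsilon)I-(d\varepsilon+1)F}{d^3-d},\qquad0\le\varepsilon\le1,
\]
where $F$ is the swap. We have $\Tr(F\omega_\varepsilon)=-\varepsilon$, whereas $\Tr(F\sigma)\ge0$ for separable $\sigma$. Also, $\omega_0$ is separable and $\|\omega_\varepsilon-\omega_0\|_{\tr}=\varepsilon$. Hence $\omega_\varepsilon$ is at distance exactly $\varepsilon$ from the separable states.

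\medskip\noindent\textbf{Theorem 3.4.} \emph{Let $1/d\le\varepsilon\le1$, and let $V\subseteq\cH_0$ have dimension $\ell$. Suppose that $W'\in(\mathbb{R}I+V)\otimes\cH$ and that $L(\cdot)=\Tr(W'\,\cdot)$ satisfies \eqref{robust} for $\rho=\omega_\varepsilon$. Then}
\[
\ell\ge\frac{d-1}{8\varepsilon}-1 .
\]

The proof is in Appendix D. It allows arbitrary measurements. So for fixed $\varepsilon$, the number $md$ of local outcomes in Theorem 3.2 is optimal up to $O(\log^2d)$.

\medskip\noindent\textbf{Example 3.1.} Let $\rho=v\Phi+(1-v)I/d^2$, with $\Phi$ maximally entangled and $0\le v\le1$. Then $T$ is $v/d$ times an orthogonal map, so the left side of \eqref{proj} is at most $m(d-1)v/d$. With any $m$ MUMs, the criterion of \cite{SLLF} therefore requires $v>1/m$. By Theorem 3.1(iii), suitable $m$ MUMs detect $\rho$ as soon as
\[
v>\frac1{d+1}\Big(1+\frac{d\,\delta_m}{d-1}\Big).
\]
For large $d$ this is about $(1+2/\sqrt m)^2$ times the separability threshold $1/(d+1)$. For $d=101$, one MUM suffices when $v>0.09$, while the criterion of \cite{SLLF} with one MUM detects nothing. Four MUMs suffice when $v>0.04$, compared with $v>0.25$.

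\medskip\noindent\textbf{Example 3.2.} For $\omega_\varepsilon$ we have $\|T\|_{\tr}=\varepsilon+1/d$. Hence \eqref{ER} is violated only for $\varepsilon>1-2/d$, and the criteria of \cite{SLLF,Lu1,Lu2,XCF} miss every fixed $\varepsilon<1$ in large dimension. All operator Schmidt coefficients of $W=-F$ equal $1$. By the last assertion of Theorem 3.3, $O(\varepsilon^{-2})$ MUMs achieve \eqref{robust} in every dimension.

\medskip\noindent\textbf{Example 3.3.} This is a variant of a standard random model \cite{AS}. Let $\{O_i\}$ be an orthonormal basis of $\cH_0$, let $g$ be an $N\times N$ standard Gaussian matrix, and put
\[
W=\frac1{3d}\sum_{i,j}g_{ij}\,O_i\otimes O_j,\qquad\rho=\frac{I+W}{d^2}.
\]
The partial transpose $W^\Gamma$ has the same law as $W$. By Lemma A.1 (in dimensions $d^2$ and $d$) and (G2) below,
\[
\E\,\lambda_{\max}(\pm W)\le\frac23,\qquad\E\|g\|_\infty\le2d,\qquad\E\max_{\psi,\varphi}\Tr[W(\psi\otimes\varphi)]\le\frac4{3\sqrt d}.
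\]
By (G3), with probability tending to one as $d\to\infty$,
\[
\|W\|_\infty,\ \|W^\Gamma\|_\infty\le1,\qquad\|g\|_\infty\le3d,\qquad\max_{\sigma\text{ separable}}\Tr(W\sigma)\le\frac2{\sqrt d},\qquad\|g\|_2=(1+o(1))d^2 .
\]
Then $\rho$ is a state with positive partial transpose and maximally mixed marginals. Moreover $\|T\|_{\tr}\le d\|g\|_2/(3d^3)=1/3+o(1)$. So $\rho$ passes the partial transposition test, the inequality \eqref{ER}, and the criteria of \cite{SLLF,Lu1,Lu2,XCF} with complete measurements.

However, $\Tr(W\rho)=\|g\|_2^2/(9d^4)\to1/9$, and the operator Schmidt coefficients of $W$ are at most $1$. Theorem 3.3 with $\eta=1/20$ shows that a number of MUMs independent of $d$ detects these bound entangled states.

\section{Separability criteria via coarse-grained GSIC-POVMs}

The GSIC-POVM criterion of \cite{SLLF} resolves all $d^2$ outcomes. We say that a GSIC-POVM is read with \emph{$\ell$ resolved outcomes} if it is replaced by $\{M_1,\dots,M_\ell,\,I-\sum_{i\le\ell}M_i\}$.

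\medskip\noindent\textbf{Theorem 4.1.} \emph{Let $\rho$ and $\varepsilon$ be as in Theorem 3.2. There are one GSIC-POVM on each subsystem, read with $\ell\le5200\,\varepsilon^{-2}d\ln^2(2d)$ resolved outcomes, and a linear function $L$ of the joint probabilities that satisfies \eqref{robust}.}

\medskip\noindent\emph{Proof.} Take $W'$ from the proof of Theorem 3.2. Let $V\subseteq\cH_0$ be a subspace of dimension $\ell\le N$ that contains the traceless parts of the $A'_k$. Take a regular simplex in $\cH_0$, centred at $0$, whose $d^2$ vertices have squared norm $1/(d^3(d-1))$. Any $\ell$ of its vertices are linearly independent, so after a rotation the first $\ell$ span $V$. Add $I/d^2$ to every vertex. By \eqref{pos} the resulting operators are positive, and they form a GSIC-POVM with $\alpha=1/(d^2(d-1))$. The coarse-grained POVM spans $\mathbb{R}I+V$. The same construction on the second subsystem makes $\Tr(W'\,\cdot)$ a linear function of the joint probabilities. \hfill$\square$

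\medskip
Since \eqref{proj} depends only on $V$ and $V'$, this construction also shows that $m(d-1)$ resolved outcomes detect every state satisfying \eqref{margin}. Theorem 3.4 applies unchanged.

\section{Conclusions}

Any given state that is far from separable can be detected by polylogarithmically many MUMs per party, or by one GSIC-POVM with nearly linearly many resolved outcomes. A bounded number of MUMs already matches the complete-set trace-norm criterion up to a fixed margin.

These results count settings and outcomes, not copies of the state, and a small efficiency $\kappa$ raises the statistical cost. As with any witness, the measurements are adapted to the target state, and we do not claim an efficient way to find the initial witness $W$. The constants of Theorem 3.3 are not optimized and give a saving only in very large dimension, while Theorem 3.1 gives one at moderate $d$. It remains open whether the logarithms can be removed, and what the true dependence on $\varepsilon$ is between $\varepsilon^{-1}$ and $\varepsilon^{-2}$.

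\appendix
\section*{Appendix A: Gaussian estimates}

Let $\xi$ denote a standard Gaussian vector. We use four standard facts; see \cite{Vershynin,AS} for the first three and \cite{Tropp} for the last.

\begin{description}
\item[(G1)] (Sudakov--Fernique) If centred Gaussian processes satisfy $\E(Z_s-Z_t)^2\le\E(\tilde Z_s-\tilde Z_t)^2$ for all $s,t$, then $\E\max Z\le\E\max\tilde Z$.
\item[(G2)] If $u$ is convex and $D$ is a linear contraction, then $\E\,u(D\xi)\le\E\,u(\xi)$.
\item[(G3)] A $1$-Lipschitz function of $\xi$ has variance at most $1$, and it exceeds its mean by $t$ with probability at most $e^{-t^2/2}$. For $k$ such functions, $\E\max_ju_j\le\max_j\E u_j+\sqrt{2\ln k}$.
\item[(G4)] For $H_i\in\cH$, $\ \E\|\sum_i\xi_iH_i\|_\infty\le\big(2\ln(2d)\,\|\sum_iH_i^2\|_\infty\big)^{1/2}$.
\end{description}

Write $w(S)=\E\max_{z\in S}\langle\xi,z\rangle$ for the Gaussian width, which is invariant under translation. The following lemma is known \cite{Gordon,AS}; we include the proof for the constants.

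\medskip\noindent\textbf{Lemma A.1.} \emph{(a) The set of pure states in $\cH$ has width at most $2\sqrt d$.}

\emph{(b) If $S_1,S_2$ lie on spheres of radii $r_1,r_2$ centred at $0$, and $G$ is a standard Gaussian matrix, then}
\[
\E\max_{u\in S_1,\,z\in S_2}\langle u,Gz\rangle\le r_2\,w(S_1)+r_1\,w(S_2).
\]

\noindent\emph{Proof.} (a) We have $\|\psi-\varphi\|_2^2=2(1-|\langle\psi|\varphi\rangle|^2)\le2\big||\psi\rangle-|\varphi\rangle\big|^2$. By (G1), the width is at most $\sqrt2$ times that of the unit sphere of $\mathbb{R}^{2d}$.

(b) Compare with $r_2\langle\xi,u\rangle+r_1\langle\xi',z\rangle$, where $\xi'$ is independent of $\xi$. Its squared increments exceed those of $\langle u,Gz\rangle$ by $2(r_1^2-\langle u,u'\rangle)(r_2^2-\langle z,z'\rangle)\ge0$, so (G1) applies. \hfill$\square$

\section*{Appendix B: Proof of Theorem 3.1}

(i) Write $\rho=\sum_kp_k\,\psi_k\otimes\varphi_k$, and let $x^{(k)},y^{(k)}$ be the probability vectors of $\psi_k,\varphi_k$. Then $\cM=\sum_kp_k(x^{(k)}-x)(y^{(k)}-y)^T$. By the triangle and Cauchy--Schwarz inequalities,
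\[
\|\cM\|_{\tr}\le\Big(\sum_kp_k|x^{(k)}|^2-|x|^2\Big)^{1/2}\Big(\sum_kp_k|y^{(k)}|^2-|y|^2\Big)^{1/2},
\]
which gives \eqref{crit}.

(ii) Let $n=m(d-1)$, so that $n/N=m/(d+1)$. For uniformly random $\psi$ and $A\in\cH$,
\begin{equation}\label{haar}
\E\,\Tr(A\psi)^2=\frac{\Tr A^2+(\Tr A)^2}{d(d+1)}.
\end{equation}
Summing over an orthonormal basis of $V$ gives $h(V)\ge n/(d(d+1))$, which is the lower bound.

For the upper bound, let $G:\cH_0\to\mathbb{R}^n$ be a standard Gaussian matrix. Then $O=(GG^T)^{-1/2}G$ is independent of $GG^T$, and its row space $V$ is uniformly distributed. Since $\E\,GG^T=NI$, we get $\E[G^TG\mid O]=N\Pi_V$. By Jensen's inequality,
\[
\E\,h(V)\le\frac1N\,\E\max_\psi|G\hat\psi|^2 .
\]
All $\hat\psi$ have norm $r=\sqrt{1-1/d}$. By Lemma A.1, $\max_\psi|G\hat\psi|$ has mean at most $r\sqrt n+2\sqrt d$, and by (G3) it has variance at most $r^2$. Hence
\[
\E\,h(V)\le\frac{(r\sqrt n+2\sqrt d)^2+r^2}{N}=\frac nN\,(r^2+\delta_m).
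\]

(iii) Take a polar decomposition $T=SO$, with $S\ge0$ and $O$ orthogonal on $\cH_0$. Choose $V$ uniformly at random and put $V'=O^TV$, which is also uniformly distributed. Then $\Pi_VT\,\Pi_{V'}=\Pi_VS\,\Pi_VO$, so
\[
\E\|\Pi_VT\,\Pi_{V'}\|_{\tr}=\E\,\Tr(\Pi_VS)=\frac nN\|T\|_{\tr}.
\]
Also $\E\|\Pi_V\hat\rho^A\|_2^2=\frac nN\big(\Tr(\rho^A)^2-\frac1d\big)$, and likewise for $B$. By (ii) and the Cauchy--Schwarz inequality, the mean of the right side of \eqref{proj} is at most $n/N$ times the right side of \eqref{margin}. Thus \eqref{proj} fails for some $V$. Lemma 2.1(b) supplies the MUMs. \hfill$\square$

\section*{Appendix C: Proof of Theorem 3.3}

\emph{Step 1: splitting into scales.} Since $W^2\le I$, taking partial traces gives
\begin{equation}\label{ptr}
\sum_is_i^2A_i^2=\Tr_BW^2\le dI,\qquad\sum_is_i^2B_i^2=\Tr_AW^2\le dI .
\end{equation}
Moreover $\sum_iA_i^2=\sum_iB_i^2=dI$, as for every orthonormal basis of $\cH$.

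Because $\sum_is_i^2\le d^2$, at most $d$ indices have $s_i>\sqrt d$. Let $W_*$ be the sum of the corresponding terms of $W$. With $J=\lceil\frac12\log_2d\rceil$, divide the other indices into
\[
I_0=\{i:s_i\le1\},\qquad I_j=\{i:2^{j-1}<s_i\le\min(2^j,\sqrt d)\},\quad1\le j\le J .
\]
Put $t_i=2^j$ for $i\in I_j$. Then $s_i\le t_i$ and $s_it_i\le1+2s_i^2$. Below, sums over $i$ run over $I_0\cup\dots\cup I_J$. By \eqref{ptr}, both $\sum_is_it_iA_i^2$ and $\sum_is_it_iB_i^2$ are at most $3dI$. So (G4) gives
\begin{equation}\label{theta}
\theta:=\max\Big\{\E\Big\|\sum_i\xi_i\sqrt{s_it_i}\,A_i\Big\|_\infty,\ \E\Big\|\sum_i\xi_i\sqrt{s_it_i}\,B_i\Big\|_\infty\Big\}\le\sqrt{6d\ln(2d)} .
\end{equation}

\medskip\noindent\emph{Step 2: the construction.} Fix an integer $n\ge9d$. Let $G_0,\dots,G_J$ be independent standard Gaussian matrices, with $G_j$ of size $n\times|I_j|$. Define
\[
W'=W_*+\frac1n\sum_{j=0}^J\sum_{k=1}^n\Big(\sum_{i\in I_j}(G_j)_{ki}\sqrt{s_i}\,A_i\Big)\otimes\Big(\sum_{i\in I_j}(G_j)_{ki}\sqrt{s_i}\,B_i\Big).
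\]
Then $\E W'=W$, and $W'$ is a sum of at most $d+(J+1)n$ products.

For pure states $\psi,\varphi$, put
\[
a_j(\psi)=\big(\sqrt{s_i}\,\Tr(A_i\psi)\big)_{i\in I_j},\qquad b_j(\varphi)=\big(\sqrt{s_i}\,\Tr(B_i\varphi)\big)_{i\in I_j}.
\]
By Bessel's inequality, $|a_j|^2\le2^j$ and $|b_j|^2\le2^j$. For two families of matrices $G=(G_j)$ and $H=(H_j)$, let
\[
q_{\psi,\varphi}(G,H)=\sum_j\langle G_ja_j(\psi),H_jb_j(\varphi)\rangle .
\]
The maximum of $|\Tr[(W'-W)\sigma]|$ over separable $\sigma$ is attained at a pure product state, so it equals
\[
\Delta=\frac1n\max_{\psi,\varphi}\big|q_{\psi,\varphi}(G,G)-\E\,q_{\psi,\varphi}(G,G)\big| .
\]

\medskip\noindent\emph{Step 3: decoupling.} Let $G'$ be an independent copy of $G$. The families $G^\pm=(G\pm G')/\sqrt2$ are independent and standard Gaussian, and
\[
q(G,G)-q(G',G')=q(G^+,G^-)+q(G^-,G^+).
\]
By Jensen's inequality, with $H$ an independent copy of $G$,
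\begin{equation}\label{dec}
\E\Delta\le\frac2n\,\E\max_{\psi,\varphi}|q_{\psi,\varphi}(G,H)| .
\end{equation}

\medskip\noindent\emph{Step 4: comparison.} Fix $H$, and put
\[
u_j(\varphi)=H_jb_j(\varphi),\qquad\Lambda_j=2^{-j/2}\max_\varphi|u_j(\varphi)|,\qquad\Lambda=\max_j\Lambda_j .
\]
To absorb the absolute value in \eqref{dec}, let $a=(a_j)$ range over the vectors $\pm(a_j(\psi))_j$. The process $Z=\sum_j\langle G_ja_j,u_j\rangle$ is Gaussian in $G$. Since $ua^T-u'a'^T=u(a-a')^T+(u-u')a'^T$, its squared increments satisfy
\[
\sum_j\|u_ja_j^T-u_j'a_j'^T\|_2^2\le2\sum_j2^j\big(\Lambda^2|a_j-a_j'|^2+|u_j-u_j'|^2\big).
\]
The right side is the squared increment of
\[
\tilde Z=\sqrt2\sum_j2^{j/2}\big(\Lambda\langle\xi^{(j)},a_j\rangle+\langle\zeta_j,u_j\rangle\big),
\]
where $\xi^{(j)}\in\mathbb{R}^{I_j}$ and $\zeta_j\in\mathbb{R}^n$ are independent standard Gaussian vectors. We apply (G1) and bound the two parts of $\tilde Z$ separately.

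The maximum of the first part is $\sqrt2\,\Lambda\,\|\sum_i\xi_i\sqrt{s_it_i}A_i\|_\infty$. Its mean, given $H$, is at most $\sqrt2\,\Lambda\theta$.

The second part is $\sqrt2\sum_j2^{j/2}\langle H_j^T\zeta_j,b_j(\varphi)\rangle$. We average it first over $H$, with the $\zeta_j$ fixed. The vectors $H_j^T\zeta_j$ are then independent and distributed as $|\zeta_j|\,\xi^{(j)}$. By (G2), the mean of the maximum over $\varphi$ is at most $\sqrt2\,\theta\max_j|\zeta_j|$.

Together these give
\begin{equation}\label{cmp}
\E\max_{\psi,\varphi}|q_{\psi,\varphi}(G,H)|\le\sqrt2\,\theta\,\Big(\E\Lambda+\E\max_j|\zeta_j|\Big).
\end{equation}

The linear map $\varphi\mapsto2^{-j/2}b_j(\varphi)$ is a contraction from $\cH$ to $\mathbb{R}^{I_j}$. Hence $\Lambda_j$ is $1$-Lipschitz in $H_j$, and $\E\Lambda_j\le\sqrt n+2\sqrt d$ by (G2) and Lemma A.1. Since $J+1\le d$, we have $2\ln(J+1)\le d$. By (G3) and $n\ge9d$,
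\[
\E\Lambda\le\sqrt n+3\sqrt d\le2\sqrt n,\qquad\E\max_j|\zeta_j|\le\sqrt n+\sqrt d\le\tfrac43\sqrt n .
\]
Now \eqref{dec} and \eqref{cmp} yield
\begin{equation}\label{Delta}
\E\Delta\le\frac{20\sqrt2}{3}\,\frac{\theta}{\sqrt n}.
\end{equation}

\medskip\noindent\emph{Step 5: the value on $\rho$.} Let $R_j$ be the matrix with entries $\sqrt{s_is_{i'}}\,\Tr[(A_i\otimes B_{i'})\rho]$ for $i,i'\in I_j$. Then $\Tr[(W'-W_*)\rho]$ is $1/n$ times the sum of the independent quadratic forms $g^TR_jg$, where $g$ runs over the rows of $G_j$ and $j=0,\dots,J$. Each form has variance at most $2\|R_j\|_2^2$. If $s$ is the largest $s_i$ with $i\in I_0\cup\dots\cup I_J$, then $\sum_j\|R_j\|_2^2\le s^2\,\Tr\rho^2\le s^2$. Therefore
\begin{equation}\label{val}
\E\big|\Tr[(W'-W)\rho]\big|\le s\sqrt{2/n},\qquad s\le\sqrt d .
\end{equation}

\medskip\noindent\emph{Step 6: choice of $n$.} By \eqref{theta}, \eqref{Delta} and \eqref{val}, the sum of the two errors has mean at most $25\sqrt{d\ln(2d)/n}$. For $n=\lceil625\,d\ln(2d)/\eta^2\rceil$, some realization has total error at most $\eta$. Since $J+1\le2\ln(2d)$, the number of terms is at most $1300\,d\ln^2(2d)/\eta^2$.

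If all $s_i\le1$, then $W_*=0$, only $I_0$ is nonempty, and $s\le1$. By (G2), (G3) and Lemma A.1(a), we have $\theta\le2\sqrt d+\sqrt{2\ln2}\le3\sqrt d$. The mean total error is then at most $30\sqrt{d/n}$, and $n=\lceil900\,d/\eta^2\rceil$ terms suffice. \hfill$\square$

\section*{Appendix D: Proof of Theorem 3.4}

Put $Z=\beta I-W'$, $a=\Tr Z$ and $b=\Tr(ZF)$. The operator Schmidt decomposition $Z=\sum_is_iA_i\otimes B_i$ has at most $\ell+1$ nonzero terms. Hence
\[
|b|=\Big|\sum_is_i\Tr(A_iB_i)\Big|\le\sqrt{\ell+1}\,\|Z\|_2 .
\]
By \eqref{robust}, the expectations of $Z$ in product states lie in $[0,4]$. Thus $Z_\psi=\sum_is_i\Tr(A_i\psi)B_i$ satisfies $0\le Z_\psi\le4I$. Averaging over $\psi$ and using \eqref{haar},
\[
\frac{\|Z\|_2^2}{d(d+1)}\le\E\|Z_\psi\|_2^2\le4\,\E\,\Tr Z_\psi=\frac{4a}d .
\]
Since $Z\neq0$, we obtain $a>0$ and $b^2\le4(\ell+1)(d+1)a$.

On the other hand, \eqref{robust} gives $\Tr(Z\omega_\varepsilon)\le-\varepsilon/2$. By the inequality between the arithmetic and geometric means,
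\[
(d\varepsilon+1)\,b\ge da+\frac\varepsilon2(d^3-d)\ge\sqrt{2\varepsilon a\,d^2(d^2-1)} .
\]
Combining the two bounds on $b$ and using $d\varepsilon\ge1$, we get
\[
\ell+1\ge\frac{\varepsilon d^2(d-1)}{2(d\varepsilon+1)^2}\ge\frac{d-1}{8\varepsilon}.\qquad\square
\]

\end{document}
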